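\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{pro}{Proposition}
\newtheorem*{teo}{Theorem}

\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\Om{\Omega}
\newcommand\Ac{\mathcal{A}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Rc{\mathcal{R}}
\newcommand\Xc{\mathcal{X}}
\newcommand\Tt{\widetilde{T}}
\newcommand\Wt{\widetilde{W}}
\newcommand\gt{\widetilde{\gamma}}
\newcommand\rt{\widetilde{\rho}}
\newcommand\lcd{,\ldots,}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}

\title{Cherednik operators and\\ Koornwinder--van Diejen model at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

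\begin{abstract}
Nazarov and Sklyanin found the limit at $N\to\infty$ of the first Cherednik
operator of type $A$, and derived from it a Lax operator for the Macdonald
symmetric functions. We solve the same problem for the Koornwinder--van Diejen
model, keeping its six parameters and a seventh one which stands for $t^N$.
We give explicit limits of all the Cherednik operators of type $C^\vee C_N$.
The resolvent of the first limit generates commuting Hamiltonians whose
eigenfunctions are the lifted Koornwinder functions of Rains. We also diagonalise
this limit. The formulas of Nazarov and Sklyanin are the leading components of
ours when four of the parameters vanish.
\end{abstract}

\section*{Introduction}

This article continues the work of Nazarov and Sklyanin \cite{NS1,NS2} on the
trigonometric Ruijsenaars--Schneider model with infinitely many particles. In
\cite{NS2} they restricted the first Cherednik operator to the polynomials
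symmetric in $x_2\lcd x_N$ and computed its limit at $N\to\infty$. The resolvent
of the limit gave them commuting operators diagonal in the basis of Macdonald
symmetric functions, and the Lax operator of \cite{NS1}.

That result has since been developed in several directions. Ion and Wu \cite{IW}
constructed a stable limit of the whole double affine Hecke algebra of $GL_N$.
Grekov and Zotov \cite{GZ} treated an elliptic dependence on the momenta.
Mickler \cite{Mi1} diagonalised the Lax operator, following his work with Moll
\cite{MM} on the Jack case, and then extended it to the generalised Macdonald
functions \cite{Mi2}. All these works concern root systems of type $A$.

The Macdonald polynomials are the leading terms of the Koornwinder polynomials
\cite{K}, which depend on $q,t$ and four more parameters $a,b,c,d$. The commuting
Hamiltonians for the latter are due to van Diejen \cite{vD}, and the Cherednik
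operators to Noumi \cite{N}. For finite $N$, Chalykh \cite{C} extended the matrix
construction of \cite{NS2} to this model. He obtained a Lax matrix of size $2N$,
and quantum integrals from its powers. At infinity the eigenfunctions are known:
Rains \cite{R} lifted the Koornwinder polynomials, by a binomial formula, to
symmetric functions depending on one more parameter $w$ in place of $t^N$. The
operators at infinity are known in the differential degeneration, by the work of
Sergeev and Veselov \cite{SV1,SV2}. We are not aware of an earlier formula for
the limits of the Cherednik operators, or of the higher Hamiltonians, of the
difference model.

Here we give these formulas, with all seven parameters free. Let $\La$ be the
algebra of symmetric functions. Theorem \ref{sec:31} presents the limit of the
first Cherednik operator as a product $Z=W\ga$ of two explicit operators on
$\La[v,v^{-1}]$. Corollary \ref{sec:32} gives the limits of the other Cherednik
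operators. Our principal result is Theorem \ref{sec:33}. It includes the identity
\[
1-w+u\,V\ga\,(1+uZ)^{-1}
=\frac{(1+um)(1+uabw/t)}{1-u^2mw}\,\bigl(H(u)-w\bigr),
\qquad m=\frac{abcd\,w}{qt}
\]
between operators on $\La$. Here $V$ is an explicit map from $\La[v,v^{-1}]$ to
$\La$, while $H(u)$ is diagonal in the basis of Rains, and its eigenvalues are
products over the corners of Young diagrams. A second identity expresses
$H(u)^{-1}$ through the resolvent of a Lax operator $L$, which turns out to be
$mwZ^{-1}$. Theorem \ref{sec:34} diagonalises $Z$ and $L$. Both the addable and
the removable boxes of a diagram contribute to the spectrum of $Z$. In type $A$
only the addable ones do \cite{Mi1}. In Subsection \ref{sec:35} we recover the
results of \cite{NS2} at infinity by putting $a=b=c=d=0$ and passing to the
leading components.

The general plan is that of \cite{NS2,SV2}, but the proof of the identity at
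finite $N$ is different. In \cite{NS2} it rests on the explicit form of all the
Macdonald operators. We use no formulas for the higher operators of van Diejen.
Instead we evaluate the Hecke symmetriser on the function $(1-u/x_1)^{-1}$, and
then replace the variables by Cherednik operators. The replacement is an instance
of the duality of Cherednik and Sahi \cite{S}. The same evaluation determines $W$
by a two-term recurrence.

As in \cite{NS2}, a lemma, proposition, theorem or corollary is cited by the
number of the subsection containing it. Our notation for symmetric functions
follows \cite{M1}.


\section{Symmetric functions}

\subsection{Standard symmetric functions}
\label{sec:11}

Let $\FF=\QQ(q,t,a,b,c,d)$ where all six parameters are indeterminates. For
$N\ge1$ put
\[
\Xc=\{x_1\lcd x_N,x_N^{-1}\lcd x_1^{-1}\}.
\]
Signed permutations act by permuting and inverting the variables $x_1\lcd x_N$.
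For $0\le k\le N$ let $\La_N^{(k)}\subset\FF[x_1^{\pm1}\lcd x_N^{\pm1}]$ be the
subalgebra of invariants of the signed permutations of $x_{k+1}\lcd x_N$. Write
$\La_N=\La_N^{(0)}$.

Let $w$ be one more indeterminate. Denote by $\La=\FF[w][p_1,p_2,\ldots]$ the
algebra of symmetric functions over $\FF[w]$, where $p_n$ are the power sums. For
a partition $\la$ of $|\la|$ with $\ell(\la)$ non-zero parts,
$p_\la=p_{\la_1}\cdots p_{\la_{\ell(\la)}}$. Put
$\La^{(k)}=\La[v_1^{\pm1}\lcd v_k^{\pm1}]$. When $k=1$ we write $v$ for $v_1$.
For $N\ge k$ define a homomorphism of $\FF$-algebras
\[
\pi_N:\La^{(k)}\to\La_N^{(k)}:\qquad
w\mapsto t^N,\quad v_i\mapsto x_i,\quad p_n\mapsto\sum_{z\in\Xc}z^n.
\]

\begin{lem}
The map $\pi_N$ is surjective. If $\pi_N(f)=0$ for all large $N$, then $f=0$.
\end{lem}

\begin{proof}
The elements $p_n'=p_n-\sum_{i\le k}(v_i^n+v_i^{-n})$ are free generators of
$\La^{(k)}$ over $\FF[w,v_1^{\pm1}\lcd v_k^{\pm1}]$. Since $x^n+x^{-n}$ is a monic
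polynomial of degree $n$ in $x+x^{-1}$, the images of $p'_1\lcd p'_{N-k}$ are free
generators of $\La_N^{(k)}$ over $\FF[x_1^{\pm1}\lcd x_k^{\pm1}]$. This proves
surjectivity. It also shows that for large $N$ the equality $\pi_N(f)=0$ forces
all coefficients of $f$, which are polynomials in $w$, to vanish at $w=t^N$.
\end{proof}

We call an operator $O$ on $\La^{(k)}$ the \emph{limit} of operators $O_N$ on
$\La_N^{(k)}$ if $\pi_NO=O_N\pi_N$ for all $N$. By the lemma a limit is unique,
and limits inherit every relation which holds for all $N$.

Give the monomial $p_\la v^k$ the \emph{degree} $|\la|+|k|$. Let
$\Fc_n\subset\La^{(1)}$ be the $\FF[w]$-span of the monomials of degree at most
$n$. Then $\Fc_n\Fc_l\subset\Fc_{n+l}$.

\subsection{Hall--Littlewood symmetric functions}
\label{sec:12}

The Hall--Littlewood functions of the one-part partitions have the generating
series
\[
Q(u)=1+Q_1u+Q_2u^2+\ldots=\exp\Bigl(\,\sum_{n\ge1}\frac{1-t^n}{n}\,p_nu^n\Bigr).
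\]
Its image under $\pi_N$ is the expansion at $u=0$ of the rational function
\[
G(u)=\prod_{z\in\Xc}\frac{1-tuz}{1-uz}\,.
\]
The set $\Xc$ is closed under inversion. Therefore
\begin{equation}
\label{Gsym}
G(1/u)=t^{2N}/G(u/t),
\qquad\text{and}\qquad
G(u)=t^N\ \text{ if }\ tu^2=1.
\end{equation}
For the second equality, note that if $tu^2=1$ then the product of the two
factors of $G(u)$ with $z=x_i^{\pm1}$ equals $t$.

\subsection{Koornwinder symmetric functions}
\label{sec:13}

Put $\ka=abcd\,t^{2N-2}/q$. For $z\in\Xc$ let
\[
\mu(z)=\frac{(z-a)(z-b)}{z^2-1}\prod_{z'\in\Xc\setminus\{z,1/z\}}\frac{z-tz'}{z-z'}\,,
\]
and let $\ga_z$ be the shift of one variable which takes $z$ to $z/q$. The
\emph{Koornwinder operator} is
\begin{equation}
\label{Kop}
\sum_{z\in\Xc}\mu(z)\,\frac{(z-c)(z-d)}{z^2-q}\,(\ga_z-1).
\end{equation}
By \cite{K} it has an eigenbasis in $\La_N$ formed by the \emph{Koornwinder
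polynomials} $K_\la(x_1\lcd x_N)$ with $\ell(\la)\le N$. They are normalised so
that $x_1^{\la_1}\cdots x_N^{\la_N}$ has coefficient $1$. The eigenvalues are
\begin{equation}
\label{Keig}
\sum_{i=1}^N\bigl(t^{i-1}(q^{-\la_i}-1)+\ka\,t^{1-i}(q^{\la_i}-1)\bigr).
\end{equation}
Inverting all six parameters divides the operator \eqref{Kop} by $\ka$, so it
does not change these polynomials.

We will use the following result of Rains \cite[Section 7]{R}, see also
\cite[Subsection 2.6.2]{RW} where $w$ is denoted by $T$. For each partition $\la$
there is a symmetric function $K_\la$ with coefficients in $\FF(w)$, such that
for all large $N$ these coefficients are regular at $w=t^N$ and
\[
\pi_N(K_\la)=K_\la(x_1\lcd x_N).
\]
It has degree $|\la|$, and its homogeneous component of this degree is the
Macdonald symmetric function $P_\la$ with parameters $q,t$. In particular, the
\emph{lifted Koornwinder functions} $K_\la$ form a basis over $\FF(w)$.


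\section{Cherednik operators}

Throughout this section $N$ is fixed, and we abbreviate
\begin{equation}
\label{wm}
w=t^N,\qquad m=\frac{abcd\,w}{qt}\,,\qquad\text{so that}\qquad t\ka=mw.
\end{equation}

\subsection{Noumi representation}
\label{sec:21}

For $0<i<N$ let $s_i$ exchange $x_i$ and $x_{i+1}$. Let $s_N$ take $x_N$ to
$1/x_N$, and let $s_0$ take $x_1$ to $1/(qx_1)$. Put
\[
A_0=\frac{(1-cx_1)(1-dx_1)}{1-qx_1^2}\,,\qquad
A_i=\frac{x_i-tx_{i+1}}{x_i-x_{i+1}}\,,\qquad
A_N=\frac{(x_N-a)(x_N-b)}{x_N^2-1}
\]
and $t_0=-cd/q$, $t_i=t$, $t_N=-ab$, where again $0<i<N$. For $i=0\lcd N$ define
\[
T_i=1+A_i(s_i-1),\qquad \Tt_i=T_i+t_i-1.
\]
These operators act on rational functions and preserve Laurent polynomials. A
function is fixed by $T_i$ exactly when it is fixed by $s_i$. Since
$A_i+s_i(A_i)=1+t_i$, we have
\begin{equation}
\label{quad}
(T_i-1)(T_i+t_i)=0,\qquad\text{that is}\qquad T_i\Tt_i=t_i.
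\end{equation}
The \emph{Cherednik operators} are
\begin{equation}
\label{Ci}
C_i=t^{i-1}\,T_i\cdots T_{N-1}\,T_N\,T_{N-1}\cdots T_1\,T_0\,T_1^{-1}\cdots T_{i-1}^{-1},
\qquad i=1\lcd N.
\end{equation}
The next proposition collects results of Lusztig \cite{L} and Noumi \cite{N},
see \cite[Sections 2--4]{S}.

\begin{pro}
The operators $T_0\lcd T_N$ satisfy the braid relations of the affine type
$\widetilde C_N$. The operators $C_1\lcd C_N$ commute, and for $i\ge1$ the operator
$T_i$ commutes with $C_j$ if $j\neq i,i+1$. The polynomial $K_\la(x_1\lcd x_N)$
is an eigenvector of
\[
D_N(u)=\prod_{i=1}^N\,(1+u\,C_i)(1+u\,\ka\,C_i^{-1}).
\]
The eigenvalue is obtained by replacing each $C_i$ with $q^{-\la_i}t^{i-1}$.
\end{pro}

To compare with \cite[(11),(13),(14)]{S}, invert all six parameters there. The
generators of the Hecke algebra then become our $t_i^{-1/2}T_i$, and the operators
$Y_i$ become $\ka^{-1/2}C_i$. We make this inversion in order to agree with the
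conventions of \cite{NS2}.

\subsection{Symmetriser}
\label{sec:22}

Let $(i_1\lcd i_{2N-1})$ be the sequence $(1\lcd N-1,N,N-1\lcd1)$. Put
\[
W_1=T_{i_{2N-1}}\cdots T_{i_1},\qquad
\Wt_1=\Tt_{i_{2N-1}}\cdots\Tt_{i_1},\qquad
V_1=(t-1)\sum_{k=0}^{2N-1}\Tt_{i_k}\cdots\Tt_{i_1}.
\]
The term with $k=0$ is $1$. These three operators commute with multiplication by
elements of $\La_N$. By \eqref{quad} and \eqref{Ci},
\begin{equation}
\label{WW}
C_1=W_1T_0,\qquad \Wt_1W_1=-ab\,t^{2N-2},\qquad
L_1:=t\,\Tt_0\Wt_1=mw\,C_1^{-1}.
\end{equation}

\begin{lem}
Let $f$ be a rational function fixed by $T_2\lcd T_N$. Then $\Wt_1f$ is fixed by
$T_2\lcd T_N$, and $V_1f$ is fixed by $T_1\lcd T_N$. Moreover
\begin{equation}
\label{VW}
V_1f=(t\,\Wt_1-W_1+w+abw/t)\,f.
\end{equation}
\end{lem}

\begin{proof}
Put $g_1=f$ and $g_{k+1}=\Tt_{i_k}g_k$. By \eqref{quad},
\begin{equation}
\label{gk}
T_{i_k}\,g_k=g_{k+1}+(1-t_{i_k})\,g_k,\qquad T_{i_k}\,g_{k+1}=t_{i_k}\,g_k.
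\end{equation}
Thus $T_{i_k}$ fixes $g_k+g_{k+1}$. Next, $T_j$ with $j\ge1$ fixes $g_k$ whenever
$j\neq i_{k-1},i_k$. Indeed, the braid relations then give
\[
\Tt_j\cdot\Tt_{i_{k-1}}\cdots\Tt_{i_1}=\Tt_{i_{k-1}}\cdots\Tt_{i_1}\cdot\Tt_{j'}
\]
where $j'=j$ if $j$ exceeds those of $i_{k-1},i_k$ which are defined, and
$j'=j+1<N$ otherwise. In both cases $j'\ge2$ and $t_{j'}=t_j$. Hence
$g_{2N}=\Wt_1f$ is fixed by $T_2\lcd T_N$, while $V_1f=(t-1)(g_1+\ldots+g_{2N})$ is
fixed by $T_1\lcd T_N$. The same two facts show that $T_{i_k}$ fixes
$g_1+\ldots+g_{k-1}$.

We claim that for $k=1\lcd2N$
\[
T_{i_{k-1}}\cdots T_{i_1}f=g_k+(1-t)(g_1+\ldots+g_{k-1})+e_k
\]
where $e_k=0$ for $k\le N$, and $e_k=t^{k-N-1}(t+ab)\,g_{2N+1-k}$ for $k>N$. To
pass from $k$ to $k+1$, apply $T_{i_k}$ and use \eqref{gk}. The term $e_{N+1}$
arises because $1-t_N=(1-t)+(t+ab)$. For $k>N$ we have $i_k=i_{2N-k}$, so that
$T_{i_k}e_k=e_{k+1}$. This proves the claim. When $k=2N$ it reads
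$W_1f=t\,g_{2N}-V_1f+t^{N-1}(t+ab)f$, which is \eqref{VW}.
\end{proof}

The operator $T_0$ involves only $x_1$, and hence preserves $\La_N^{(1)}$. By
\eqref{WW} and \eqref{VW} the operator $V_1$ acts on $\La_N^{(1)}$ as a Laurent
polynomial in $W_1$, so that $V_1W_1f=W_1V_1f=V_1f$ for $f\in\La_N^{(1)}$. We obtain

\begin{cor}
The operators $W_1,\Wt_1,C_1,L_1$ preserve $\La_N^{(1)}$. The operator $V_1$ maps
this space to $\La_N$, and $V_1C_1=V_1T_0$ on it.
\end{cor}

\subsection{Generating functions}
\label{sec:23}

Put
\[
r(u)=\frac{(1-au)(1-bu)}{1-tu^2}\,.
\]
The first step of the next proof is a case of the well known factorisation of the
Hecke symmetriser, see \cite[Section 5.5]{M2}.

\begin{pro}
We have $V_1(1)=(w-1)(1-abw/t)$ and
\begin{align}
\label{Vm}
V_1\,\frac1{1-u/x_1}&=\frac{abw(1-w)}t+r(u)\bigl(w-G(u)\bigr),\\
\label{Vp}
V_1\,\frac1{1-ux_1}&=w-1+w\,r(1/u)\Bigl(\frac w{G(u/t)}-1\Bigr).
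\end{align}
\end{pro}

\begin{proof}
Expand $V_1$ by writing $\Tt_i=A_is_i+(t_i-A_i)$. For any rational function
$\varphi$ of one variable we get $V_1\,\varphi(x_1)=\sum_{z\in\Xc}\nu_z\,\varphi(z)$.
The coefficients $\nu_z$ do not depend on $\varphi$, and are unique by the
Vandermonde determinant. By Lemma \ref{sec:22} the sum is invariant under every
signed permutation $\sigma$. Hence $\sigma(\nu_z)=\nu_{\sigma(z)}$.

Each of $s_1\lcd s_N$ moves an element of $\Xc$ by at most one place in the list
which defines $\Xc$. So only the full word $s_{i_{2N-1}}\cdots s_{i_1}$ takes $x_1$
to $1/x_1$. Its coefficient in $\Wt_1$ is the product of all $A_{i_k}$, each
transformed by the reflections standing to its left. This product is
\[
\prod_{j=2}^N\frac{x_1-tx_j}{x_1-x_j}\cdot\frac{(x_1-a)(x_1-b)}{x_1^2-1}\cdot
\prod_{j=2}^N\frac{x_1-t/x_j}{x_1-1/x_j}=\mu(x_1).
\]
Thus $\nu_{1/z}=(t-1)\mu(z)$ for all $z$, and the left hand side of \eqref{Vm} is
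\[
\sum_{z\in\Xc}\frac{(t-1)\,\mu(z)}{1-uz}\,.
\]
Now regard the right hand side of \eqref{Vm} as a function of $u$. By \eqref{Gsym}
it is regular at $tu^2=1$ and vanishes at $u=\infty$. Its only poles are simple
ones at $u=1/z$ with $z\in\Xc$. The value of $-(1-uz)\,r(u)\,G(u)$ at $u=1/z$ is
\[
(t-1)\,\frac{(z-a)(z-b)}{z^2-t}\cdot\frac{z^2-t}{z^2-1}
\prod_{z'\neq z,1/z}\frac{z-tz'}{z-z'}=(t-1)\,\mu(z).
\]
This proves \eqref{Vm}. Setting $u=0$ gives $V_1(1)$. To get \eqref{Vp}, replace
$u$ by $1/u$ in \eqref{Vm}, and use \eqref{Gsym} together with
\begin{equation}
\label{flip}
\frac1{1-ux_1}=1-\frac1{1-u^{-1}/x_1}\,.
\qedhere
\end{equation}
\end{proof}

\subsection{Recurrence relation}
\label{sec:24}

The operator $W_1$ is a factor of the first Cherednik operator, which was computed
in a matrix form in \cite[Section 4]{C}. We need a form in which $N$ enters only
through $w$ and $G(u)$.

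\begin{pro}
We have
\begin{align}
\label{Wm}
W_1\,\frac1{1-u/x_1}&=\frac1{1-tux_1}\Bigl(r(u)\bigl(G(u)-w\bigr)
+w\,\frac{1-(a+b)u+abu/(tx_1)}{1-u/x_1}\Bigr),\\
\label{Wp}
W_1\,\frac1{1-ux_1}&=1+\frac{uw}{tx_1-u}\Bigl(r(1/u)\Bigl(\frac w{G(u/t)}-1\Bigr)
+\frac{(a+b-u)x_1-ab/t}{1-ux_1}\Bigr).
\end{align}
\end{pro}

\begin{proof}
Directly from the definitions we have the operator relations
\begin{equation}
\label{Tx}
T_i\,x_i\,T_i=t\,x_{i+1}\quad(0<i<N),\qquad x_N\,T_N\,x_N=(a+b)\,x_N+\Tt_N.
\end{equation}
The first one gives $x_iT_i=\Tt_ix_{i+1}$ and $T_ix_i=x_{i+1}\Tt_i$. Therefore
\[
x_1W_1x_1=\Tt_1\cdots\Tt_{N-1}\,(x_NT_Nx_N)\,\Tt_{N-1}\cdots\Tt_1
=(a+b)\,t^{N-1}x_1+\Wt_1.
\]
Substituting this into \eqref{VW}, for any $f$ fixed by $T_2\lcd T_N$ we get
\begin{equation}
\label{rec}
W_1f-t\,x_1W_1(x_1f)=w\bigl(1+ab/t-(a+b)x_1\bigr)f-V_1f.
\end{equation}
For $f=1$ this yields $t\,x_1W_1(x_1)=w(a+b)x_1-abw^2/t$. Now take
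$f=(1-u/x_1)^{-1}$, so that $x_1f=x_1+uf$. By \eqref{rec} and \eqref{Vm},
\[
(1-tux_1)\,W_1f=wf+w(a+b)\,x_1(1-f)+\frac{abw}t\,(f-1)+r(u)\bigl(G(u)-w\bigr).
\]
As $f-1=uf/x_1$, this is \eqref{Wm}. Equality \eqref{Wp} follows from \eqref{Wm}
by \eqref{Gsym} and \eqref{flip}.
\end{proof}

\subsection{Main identity}
\label{sec:25}

Let $H_N(u)$ be the restriction of $D_N(ut)/D_N(u)$ to $\La_N$, expanded as a
power series in $u$. Its coefficients are the \emph{quantum Hamiltonians} of the
model. Put
\begin{equation}
\label{rho}
\rho(u)=\frac{(1+um)(1+uabw/t)}{1-u^2mw}\,,\qquad
\rt(u)=\frac{(1+uw)(1+ucdw/q)}{1-u^2mw}\,.
\end{equation}

\begin{teo}
The following equalities of power series in $u$ hold on the space $\La_N$:
\begin{align}
\label{main1}
1-w+u\,V_1T_0\,(1+u\,C_1)^{-1}&=\rho(u)\bigl(H_N(u)-w\bigr),\\
\label{main2}
w-1-uw\,V_1\,(1+u\,L_1)^{-1}\,\Tt_0&=\rt(u)\bigl(w\,H_N(u)^{-1}-1\bigr).
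\end{align}
\end{teo}

\begin{proof}
Adjoin to $\FF$ a square root $a'$ of $abcd/q$. Put $b'=ab/a'$ and
$X_i=a'\,t^{N-1}C_i^{-1}$. We first check that $X_1\lcd X_N$ satisfy \eqref{Tx}
with $a',b'$ in place of $a,b$. By \eqref{Ci} we have
$C_{i+1}=t\,T_i^{-1}C_iT_i^{-1}$, which gives $T_iX_iT_i=tX_{i+1}$. Also by
\eqref{Ci}, the operator $T_NX_N$ is conjugate to $a'\,T_0^{-1}$. As
$a'q/(cd)=b'$, relation \eqref{quad} gives $(T_NX_N-a')(T_NX_N-b')=0$. Multiplying
this on the left by $T_N^{-1}$ we get $X_NT_NX_N=(a'+b')X_N+\Tt_N$.

For $i\ge1$ let $T_i'$ be the operator $T_i$ with $a',b'$ in place of $a,b$. It
satisfies the same relation \eqref{quad}, because $a'b'=ab$. Relations \eqref{Tx}
and the commutation of $T_i'$ with $x_j$ for $j\ne i,i+1$ allow us to rewrite
$T_i'\varphi(x)$ as $\varphi_0(x)+\varphi_1(x)T_i'$ for any Laurent polynomial
$\varphi$ in $N$ variables. Here $\varphi_0,\varphi_1$ are Laurent polynomials
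too. By the above check and Proposition \ref{sec:21}, the same steps rewrite
$T_i\,\varphi(X)$ as $\varphi_0(X)+\varphi_1(X)T_i$. Since $T_i'(1)=1$ and
$T_if=f$ for $f\in\La_N$, we conclude that
\[
T_i\,\varphi(X)f=(T_i'\varphi)(X)f.
\]
So the expansions of \eqref{Vm} and \eqref{Vp} at $u=0$ become operator equalities
on $\La_N$, once we replace $x_i,a,b$ by $X_i,a',b'$.

In the equality so obtained from \eqref{Vm} change $u$ to $-ua't^{N-1}$. Then
$1-u/X_i$ and $1-uX_i$ become $1+uC_i$ and $1+u\ka C_i^{-1}$. Hence $G(u)$ becomes
$H_N(u)$, while $r(u)$ becomes $\rho(u)$. Thus on $\La_N$
\begin{equation}
\label{res}
V_1(1+uC_1)^{-1}=abw(1-w)/t+\rho(u)\bigl(w-H_N(u)\bigr).
\end{equation}
By Corollary \ref{sec:22} the left hand side equals
$(w-1)(1-abw/t)-uV_1T_0(1+uC_1)^{-1}$. This proves \eqref{main1}.

In the equality obtained from \eqref{Vp} change $u$ to $-ua't^N$. Then $1-uX_1$
becomes $1+uL_1$, the function $G(u/t)$ becomes $H_N(u)$, and $r(1/u)$ becomes
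$-ab\,\rt(u)/t$. Thus on $\La_N$
\[
V_1(1+uL_1)^{-1}=w-1-\frac{abw}t\,\rt(u)\bigl(wH_N(u)^{-1}-1\bigr).
\]
By \eqref{WW} the operator $L_1$ acts on $\La_N$ as $-abw^2\,\Tt_0/t$. So the left
hand side equals
\[
(w-1)(1-abw/t)+\frac{u\,abw^2}t\,V_1(1+uL_1)^{-1}\,\Tt_0.
\]
Cancelling $w-1$ and dividing by $-abw/t$ we get \eqref{main2}.
\end{proof}


\section{Stable limits}

From now on $w$ is again an indeterminate. We keep the definition of $m$ in
\eqref{wm}, and the definitions \eqref{rho}. All functions of $u$ are expanded at
$u=0$. This applies in particular to $r(1/u)=(u-a)(u-b)/(u^2-t)$.

\subsection{Limit of the first Cherednik operator}
\label{sec:31}

Define $\La$-linear operators $V$ and $W$ on $\La^{(1)}=\La[v,v^{-1}]$ by their
action on the generating series of the powers of $v$:
\begin{align}
\label{V1}
V\,\frac1{1-u/v}&=\frac{abw(1-w)}t+r(u)\bigl(w-Q(u)\bigr),\\
\label{V2}
V\,\frac1{1-uv}&=w-1+w\,r(1/u)\Bigl(\frac w{Q(u/t)}-1\Bigr),\\
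\label{W1}
W\,\frac1{1-u/v}&=\frac1{1-tuv}\Bigl(r(u)\bigl(Q(u)-w\bigr)
+w\,\frac{1-(a+b)u+abu/(tv)}{1-u/v}\Bigr),\\
\label{W2}
W\,\frac1{1-uv}&=1+\frac{uw}{tv-u}\Bigl(r(1/u)\Bigl(\frac w{Q(u/t)}-1\Bigr)
+\frac{(a+b-u)v-ab/t}{1-uv}\Bigr).
\end{align}
The constant terms are consistent: $V(1)=(w-1)(1-abw/t)$ and $W(1)=1$. The image
of $V$ lies in $\La$.

Let $s$ be the automorphism of the $\FF[w]$-algebra $\La^{(1)}$ such that
\[
s:\ v\mapsto\frac1{qv}\,,\qquad p_n\mapsto p_n+(q^n-1)\,v^n+(q^{-n}-1)\,v^{-n}.
\]
It fixes every $p_n-v^n-v^{-n}$, and it is trivial modulo $1-qv^2$. Hence the formula
\[
\ga=1+\frac{(1-cv)(1-dv)}{1-qv^2}\,(s-1)
\]
defines an operator on $\La^{(1)}$. Put $\gt=\ga-1-cd/q$ and
\begin{equation}
\label{ZL}
Z=W\ga,\qquad L=\gt\,(W+V-w-abw/t).
\end{equation}
We call $L$ the \emph{Lax operator} for the Koornwinder symmetric functions. All
these operators depend polynomially on $a,b,c,d,w$.

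\begin{teo}
The operators $V,W,\ga,\gt,Z,L$ are the limits of the restrictions of
$V_1,W_1,T_0,\Tt_0,C_1,L_1$ to $\La_N^{(1)}$. They preserve every $\Fc_n$, and
\[
ZL=LZ=mw,\qquad VZ=V\ga.
\]
\end{teo}

\begin{proof}
The operators $V_1,W_1$ are $\La_N$-linear, so it suffices to compare them with
$V,W$ on the powers of $v$. This is done by Propositions \ref{sec:23} and
\ref{sec:24}. The homomorphisms $\pi_Ns$ and $s_0\pi_N$ agree on $v$ and on every
$p_n-v^n-v^{-n}$. Hence $\pi_N\ga=T_0\pi_N$ and $\pi_N\gt=\Tt_0\pi_N$. The
statements on $Z$ and $L$ now follow from \eqref{WW} and \eqref{VW}. The displayed
relations follow from \eqref{WW} and Corollary \ref{sec:22} by Lemma \ref{sec:11}.

Give $u$ the degree $-1$. Then no term on the right hand sides of
\eqref{V1}--\eqref{W2} has positive degree. For \eqref{W2} note that all terms of
$uv/(tv-u)$ have negative degrees. So $V$ and $W$ preserve $\Fc_n$. The
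automorphism $s$ preserves $\Fc_n$ as well. If a Laurent polynomial in $v$ has its
exponents between $-k$ and $k$ and is divisible by $1-qv^2$, then the quotient has
its exponents between $-k$ and $k-2$. Applying this to the coefficient of each
$p_\la$ in $(s-1)f$, we see that $\ga$ preserves $\Fc_n$.
\end{proof}

\subsection{Limits of the other Cherednik operators}
\label{sec:32}

Fix $k\ge1$. For $0<i<k$ let $T_i$ act on $\La^{(k)}$ linearly over $\La$, by the
formula of Subsection \ref{sec:21} with $v_i,v_{i+1}$ in place of $x_i,x_{i+1}$.
Extend $\ga$ to $\La^{(k)}$ by letting $s$ fix $v_2\lcd v_k$. Let $W^{(k)}$ be the
operator on $\La^{(k)}$ which is linear over $\La^{(k-1)}$, and is given by
\eqref{W1} and \eqref{W2} after the substitutions
\[
v\mapsto v_k,\qquad w\mapsto w\,t^{1-k},\qquad
Q(u)\mapsto Q(u)\prod_{i<k}\frac{(1-uv_i)(1-u/v_i)}{(1-tuv_i)(1-tu/v_i)}\,.
\]

\begin{cor}
For $i\le k$ the restriction of $C_i$ to $\La_N^{(k)}$ has the limit
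\[
Z_i=t^{i-1}\,T_i\cdots T_{k-1}\,W^{(k)}\,T_{k-1}\cdots T_1\,\ga\,
T_1^{-1}\cdots T_{i-1}^{-1}.
\]
The operators $Z_1\lcd Z_k$ commute, and are compatible with the inclusion
$\La^{(k)}\subset\La^{(k+1)}$.
\end{cor}

\begin{proof}
The product $T_k\cdots T_N\cdots T_k$ is the operator $W_1$ for the $N-k+1$
variables $x_k\lcd x_N$. It is linear over $\La_N^{(k-1)}$. By Proposition
\ref{sec:24} its limit is $W^{(k)}$. The operators $\ga,T_1\lcd T_{k-1}$ on
$\La^{(k)}$ are the limits of $T_0,T_1\lcd T_{k-1}$. It remains to use \eqref{Ci},
Proposition \ref{sec:21} and Lemma \ref{sec:11}.
\end{proof}

\subsection{Limits of quantum Hamiltonians}
\label{sec:33}

Consider the two series
\[
I(u)=V\ga\,(1+uZ)^{-1},\qquad J(u)=-\,V\,(1+uL)^{-1}\,\gt
\]
restricted to $\La$. Their coefficients are operators on $\La$. To describe the
eigenvalues, attach to a partition $\la$ the finite sets
\[
\Ac_\la=\{\,q^{-\la_i}t^{i-1}\mid i=1\ \text{or}\ \la_{i-1}>\la_i\,\},\qquad
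\Rc_\la=\{\,q^{-\la_i}t^{i}\mid\la_i>\la_{i+1}\,\}.
\]
They are labelled by the addable and by the removable boxes of the Young diagram
of $\la$. They are disjoint, and $|\Ac_\la|=|\Rc_\la|+1$. Put
\[
\Om_\la=\Ac_\la\cup\{\,mw/y\mid y\in\Rc_\la\,\},\qquad
H_\la(u)=\frac{1+uw}{1+um}\,\prod_{y\in\Om_\la}\frac{1+umw/y}{1+uy}\,.
\]

\begin{teo}
The series $H_N(u)$ have a limit $H(u)$. It is determined by either of the equalities
\begin{align}
\label{inf1}
1-w+u\,I(u)&=\rho(u)\bigl(H(u)-w\bigr),\\
\label{inf2}
w-1+uw\,J(u)&=\rt(u)\bigl(w\,H(u)^{-1}-1\bigr).
\end{align}
The coefficients of $H(u)$, $I(u)$ and $J(u)$ all commute, and for every
partition $\la$
\begin{equation}
\label{eig}
H(u)\,K_\la=H_\la(u)\,K_\la.
\end{equation}
\end{teo}

\begin{proof}
The series $\rho(u)$ is invertible over $\FF[w]$, so we may define $H(u)$ by
\eqref{inf1}. Then $H(0)=1$. By Theorem \ref{sec:31} and \eqref{main1} we have
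$\pi_NH(u)=H_N(u)\pi_N$ for all $N$. Equality \eqref{inf2} now follows from
\eqref{main2} and Lemma \ref{sec:11}.

Take $N>\ell(\la)$ and put $y_i=q^{-\la_i}t^{i-1}$. By Proposition \ref{sec:21}
the eigenvalue of $H_N(u)$ on $K_\la(x_1\lcd x_N)$ is
\[
\prod_{i=1}^N\,\frac{1+uty_i}{1+uy_i}\cdot\frac{1+umw/y_i}{1+umw/(ty_i)}
\qquad\text{at}\quad w=t^N.
\]
Here $ty_i=y_{i+1}$ whenever $\la_i=\la_{i+1}$, and $ty_N=t^N$. After the
cancellations this product becomes $H_\la(u)$ at $w=t^N$. Multiply $K_\la$ by a
common denominator of its coefficients. Then each coefficient of the difference of
the two sides of \eqref{eig} lies in $\La$, and is killed by $\pi_N$ for all large
$N$. So it is zero. The three series are therefore diagonal in one basis, and
their coefficients commute.
\end{proof}

Comparing the terms linear in $u$ in \eqref{inf1} with \eqref{Keig}, we see that
$V(\ga-1)$ is the limit of the Koornwinder operator \eqref{Kop} multiplied by
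$t-1$. As an example, let us apply it to $p_1$. We have
$(\ga-1)\,p_1=(q^{-1}-1)(v^{-1}-c-d+cd\,v)$, while \eqref{V1} and \eqref{V2} give
\[
V(v^{-1})=-\,Q_1-(a+b)(w-1),\qquad
V(v)=abw^2Q_1/t^2+(a+b)(w-1)\,w/t.
\]
Here $Q_1=(1-t)\,p_1$. It follows that $V(\ga-1)$ has the eigenvector
\[
K_{(1)}=p_1-\frac{1-w}{1-t}\cdot
\frac{a+b+c+d-(abc+abd+acd+bcd)\,w/t}{1-abcd\,w^2/t^2}
\]
with the eigenvalue $(t-1)(q^{-1}-1)(1-abcd\,w^2/t^2)$. This agrees with
\eqref{Keig}. Under $\pi_1$ we get the monic Askey--Wilson polynomial of degree one.

\subsection{Spectrum of the Lax operator}
\label{sec:34}

In this subsection we extend the scalars to $\FF(w)$. Let $M_\la\subset\La^{(1)}$
be the span of the vectors $Z^kK_\la$ with $k\ge0$. The decomposition into such
cyclic subspaces, and the count of dimensions by corners, come from the type $A$
results of \cite{MM,Mi1}. The proof in \cite{Mi1} uses a positive inner product.
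Here the poles of the resolvent will suffice.

\begin{teo}
The space $\La^{(1)}$ is the direct sum of all $M_\la$. Each $M_\la$ has a unique
basis of vectors $\Psi_{\la,y}$ with $y\in\Om_\la$ such that
\[
Z\,\Psi_{\la,y}=y\,\Psi_{\la,y},\qquad
L\,\Psi_{\la,y}=\frac{mw}y\,\Psi_{\la,y},\qquad
K_\la=\sum_{y\in\Om_\la}\Psi_{\la,y}.
\]
Moreover $V\,\Psi_{\la,y}=\tau_{\la,y}\,K_\la$ where
\[
\tau_{\la,y}=-\Bigl(1-\frac wy\Bigr)\Bigl(1-\frac{abw}{ty}\Bigr)
\prod_{y'\in\Om_\la\setminus\{y\}}\frac{y-mw/y'}{y-y'}\,.
\]
\end{teo}

\begin{proof}
By passing to the limit in \eqref{res} and using \eqref{eig},
\begin{equation}
\label{Rla}
V(1+uZ)^{-1}K_\la=R_\la(u)\,K_\la,\qquad
R_\la(u)=abw(1-w)/t+\rho(u)\bigl(w-H_\la(u)\bigr).
\end{equation}
For $y\in\Om_\la$ the value of $(1+uy)R_\la(u)$ at $u=-1/y$ is $\tau_{\la,y}$. It
is not zero. Indeed, $y$ differs from $w$ and $abw/t$, while $yy'\ne mw$ for all
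$y,y'\in\Om_\la$ because $\Ac_\la$ and $\Rc_\la$ are disjoint sets of monomials in
$q,t$. So $R_\la(u)$ has a pole at each point $-1/y$.

For $f\in\La^{(1)}$ let $\Theta(f)$ be the sequence $(Vf,VZf,VZ^2f,\ldots)$. By
\eqref{Rla}, if $f\in M_\la$ then all terms of $\Theta(f)$ are multiples of
$K_\la$. Hence the sum of the spaces $\Theta(M_\la)$ is direct.

Suppose $\Theta(\varphi(Z)K_\la)=0$ for a non-zero polynomial $\varphi$ of degree
$l$. This is a linear recurrence for the coefficients of $R_\la(u)$, which says
that $u^l\varphi(-1/u)R_\la(u)$ is a polynomial in $u$. So $\varphi$ vanishes on
$\Om_\la$. It follows that the vectors
\begin{equation}
\label{basis}
Z^jK_\la\quad\text{with}\quad|\la|\le n\quad\text{and}\quad0\le j<|\Om_\la|
\end{equation}
have linearly independent images under $\Theta$. By Theorem \ref{sec:31} they lie
in $\Fc_n$.

Let us count them. Let $\mathsf p(n)$ be the number of partitions of $n$, and
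$\mathsf r(n)$ the total number of their removable boxes. Removing a box gives a
partition of $n-1$ with a marked addable box. Hence
$\mathsf r(n)=\mathsf r(n-1)+\mathsf p(n-1)$, and
\[
\sum_{|\la|=n}|\Om_\la|=\mathsf p(n)+2\,\mathsf r(n)
=\mathsf p(n)+2\sum_{k<n}\mathsf p(k).
\]
This is also the number of monomials $p_\la v^k$ of degree $n$. So \eqref{basis} is
a basis of $\Fc_n$, and $\Theta$ is injective.

Therefore $\La^{(1)}$ is the direct sum of the $M_\la$, and
$\dim M_\la=|\Om_\la|$. The minimal polynomial of $Z$ on $M_\la$ vanishes on
$\Om_\la$. Thus $Z$ has the simple spectrum $\Om_\la$ there. The $\Psi_{\la,y}$ are
the spectral components of $K_\la$, and none is zero because $K_\la$ is cyclic. The
action of $L$ follows from $LZ=mw$. Finally, by \eqref{Rla}
\[
\sum_{y\in\Om_\la}\frac{V\,\Psi_{\la,y}}{1+uy}=R_\la(u)\,K_\la.
\]
Comparing the residues completes the proof.
\end{proof}

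\subsection{Macdonald case}
\label{sec:35}

We finish by deducing the results of \cite[Section 3]{NS2}. We will mark the
operators of that work by a circle. They act on $\La[v]$. The operator $\ga^\circ$
is the automorphism with $v\mapsto v/q$ and $p_n\mapsto p_n+(q^{-n}-1)v^n$. The
operators $W^\circ$ and $V^\circ$ are $\La$-linear, with
\[
W^\circ\,\frac1{1-uv}=\frac{Q(u)}{1-tuv}\,,\qquad V^\circ\,\frac1{1-uv}=w-Q(u).
\]
For $f\in\La[v]$ write $f=f_0+f_+$ where $f_0\in\La$ and $f_+\in v\La[v]$. Then
$Z^\circ=W^\circ\ga^\circ$, and the Lax operator of \cite{NS2} acts on $v\La[v]$ by
$L^\circ g=\ga^\circ\bigl((W^\circ g)_+\bigr)$. The two series of operators on $\La$
considered there are
\[
I^\circ(u)=V^\circ\ga^\circ(1+uZ^\circ)^{-1},\qquad
J^\circ(u)=-\,V^\circ(1+uL^\circ)^{-1}(\ga^\circ-1).
\]

Let $O$ be an operator preserving all $\Fc_n$. Its \emph{leading component}
$\widehat O$ takes a monomial $f$ of degree $n$ to the part of $Of$ of degree $n$.
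The leading component of a product is the product of the leading components.

\begin{pro}
At $a=b=c=d=0$ the leading components of $I(u)$ and $J(u)$ are $I^\circ(u)$ and
$J^\circ(u)$.
\end{pro}

\begin{proof}
Denote by a bar the substitution $v\mapsto1/v$, and put $\La_-=v^{-1}\La[v^{-1}]$.
On $\La$ the operators $\widehat W$ and $\widehat V$ act as $1$ and $w-1$. By taking
the terms of degree zero in \eqref{V1}--\eqref{W2} at $a=b=0$, for $g\in v\La[v]$
we get
\[
\widehat Wg=\widehat Vg=0,\qquad
\widehat W\bar g=W^\circ g+w\,\bar g,\qquad
\widehat V\bar g=V^\circ g.
\]
Division by $1-qv^2$ keeps the lowest term of a Laurent polynomial in $v$, and
lowers the highest exponent by two. So at $c=d=0$ the vector $(\widehat\ga-1)f$ is
the projection of $(\widehat s-1)f$ to $\La_-$. By the definition of $s$ this gives
\[
\widehat\ga f=f+\overline{(\ga^\circ f)_+}\quad\text{for}\quad f\in\La[v],
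\qquad\qquad\widehat\ga\,\La_-=0.
\]
In particular, $\widehat Z$ and $\widehat V\widehat\ga$ vanish on $\La_-$. For
$f\in\La[v]$ we have $(\ga^\circ f)_0=f_0$. Hence
\[
\widehat Zf\equiv f_0+W^\circ\bigl((\ga^\circ f)_+\bigr)=Z^\circ f\pmod{\La_-},
\qquad
\widehat V\widehat\ga f=V^\circ\ga^\circ f.
\]
This proves the statement on $I(u)$. For $g\in v\La[v]$ we have
$V^\circ g=-(W^\circ g)_0$, so that
\[
\widehat L\bar g=(\widehat\ga-1)(W^\circ g+V^\circ g)
=(\widehat\ga-1)\bigl((W^\circ g)_+\bigr)=\overline{L^\circ g}.
\]
Since $(\widehat\ga-1)f=\overline{(\ga^\circ-1)f}$ for $f\in\La$, the statement on
$J(u)$ follows.
\end{proof}

The leading component of \eqref{eig} is $\widehat H(u)P_\la=H_\la(u)P_\la$. Both
sides depend polynomially on $a,b,c,d$, so these four parameters may be set to
zero. Then $m=0$, $\rho(u)=1$ and $\rt(u)=1+uw$. Equalities \eqref{inf1} and
\eqref{inf2} turn into
\[
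\widehat H(u)=1+u\,I^\circ(u)=(1+uw)\bigl(1+u+u\,J^\circ(u)\bigr)^{-1},
\]
and the eigenvalue of this series on the Macdonald symmetric function $P_\la$ is
\[
(1+uw)\prod_{y\in\Rc_\la}(1+uy)\prod_{y\in\Ac_\la}(1+uy)^{-1}.
\]
These are the results of Subsections 3.2 and 3.3 of \cite{NS2}.


\end{document}
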